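\documentclass[oneside, reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\pf}{\noindent\textbf{Proof:\ }}
\def\cbdu{\par{\raggedleft$\Box$\par}}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PM}{\mathbb P_{\mathcal M}}
\newcommand{\G}{\mathcal G}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Fourier-restricted Navier-Stokes equation]{Blow-up and the critical intermittency dimension for the Fourier-restricted Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the unforced 3D Navier-Stokes equation in which the Leray projector is replaced by the projection onto a fixed set of linearly polarized Fourier modes. For equations of this type, finite time blow-up was known for the dissipation $(-\Delta)^\alpha$ with $\alpha<\frac{\log 3}{6\log 2}\approx 0.264$. We construct sets of modes for which a trigonometric polynomial blows up, for any $\alpha<\frac54$ and in particular for the Laplacian. The range of $\alpha$ is optimal. The number of retained modes determines an intermittency dimension, and we find its critical value. For the Laplacian, $O(R^2)$ modes in the ball of radius $R$ imply global regularity, while $O(R^{2+\varepsilon})$ modes are enough for blow-up.

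\bigskip

CLASSIFICATION CODE: 35Q30, 35B44, 76D03.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Fourier-restricted Navier-Stokes equation
\begin{equation}\label{rnse}
\begin{split}
u_t+\PM(u\cdot\nabla u)+\nu(-\Delta)^\alpha u&=0,\\
\PM u&=u,
\end{split}
\end{equation}
for a real vector field $u$ on $\T^3=(\R/2\pi\Z)^3$, with $\nu\geq0$ and $\alpha\geq0$. A {\it restriction} $\mathcal M$ consists of a set $S=-S\subset\Z^3\setminus\{0\}$ and of real unit vectors $v_k\perp k$, $k\in S$, with $v_{-k}=-v_k$. It defines the orthogonal projection
\[\PM f=\sum_{k\in S}\big(\hat f_k\cdot v_k\big)v_k\,e^{ik\cdot x}\]
onto a space of divergence free fields. If $S$ is finite, (\ref{rnse}) is a Galerkin approximation. If $\alpha=1$ and $\PM$ is replaced by the Leray projector, it is the Navier-Stokes equation (NSE). Equation (\ref{rnse}) is autonomous and translation invariant, and the retained modes interact exactly as in the NSE. Its solutions therefore satisfy the same identities for the energy, the enstrophy and every other $H^s$ norm. Projected equations of related kinds have been used to study turbulence and regularity, see \cite{BT, FPPR}.

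Blow-up for the NSE with a smooth force was announced in \cite{OAI}; see also \cite{LR}. To our knowledge the unforced problem is open, and much of what is known about it comes from models. Dyadic models have been analyzed in \cite{BMR, Ch, CDP, KP, KZ, Pa}, among many other works. Tao \cite{Tao} obtained unforced blow-up with the Laplacian by replacing the nonlinearity with an averaged one that contains a suitable dyadic model; see also \cite{Co}. The difficulty of finding such a cascade in the true nonlinearity is discussed in \cite{Pa}. Miller \cite{Mi} introduced (\ref{rnse}) in order to leave $u\cdot\nabla u$ unchanged. He constructed a restriction for which blow-up occurs when $\alpha<\frac{\log3}{6\log2}\approx0.264$. The same restriction is globally regular when $\alpha\geq\frac{\log 3}{4\log2}\approx0.396$. This leaves the question whether the NSE, with its own nonlinearity and its own dissipation, can be made to blow up merely by discarding modes.

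We answer this question affirmatively. Our starting point is the work of Dai \cite{Dai}, who derived dyadic models for the NSE and the Hall MHD in which the strength of the nonlinearity is set by an intermittency dimension $\delta$. That derivation assumes that Bernstein's inequality is saturated at a level prescribed by $\delta$, and that only neighboring shells interact. For the NSE it gives a nonlinearity of order $\theta=\frac{5-\delta}{2}$. We choose the modes so that these assumptions become provable properties of a solution of (\ref{rnse}), up to errors that we control. Each shell is a large generalized arithmetic progression on which the Fourier coefficients stay nearly equal.

Several ideas in the dynamics come from earlier work. The amplification of each shell by the previous one, with super-exponentially separated frequencies, is the mechanism of Palasek \cite{Pa} for the forced Obukhov model; compare the layered construction of C\'ordoba and Mart\'inez-Zoroa \cite{CM}. The use of a very weak interaction to seed an amplifier, and so to delay it, is due to Tao \cite{Tao}. It also appears in the mixed dyadic model of Cheskidov, Dai and Palasek \cite{CDP}. What is new here is the realization of such a cascade by triads of the NSE. A translation invariant projection cannot tie the amplitudes of different modes together, so the coherence of a growing number of modes has to be produced by the equation itself.

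After relating $\delta$ to the size of $S$, we construct the restriction and derive a dyadic system from (\ref{rnse}). We then introduce strong solutions and show that they are global if $2\alpha\geq\theta$ (Theorem \ref{thm-global}). The main result, Theorem \ref{thm-blow}, gives finite time blow-up whenever $0\leq\delta<1$ and $2\alpha<\theta$. It covers every $\alpha<\frac54$, and it shows that $\delta=1$ is the critical dimension for the Laplacian.

\section{Intermittency dimension: a count of the retained modes}
\label{sec-int}

The intermittency dimension of a flow measures how far Bernstein's inequality is saturated, see \cite{CD, CS, Dai}. In dimension $\delta$, the part $u_\lambda$ of the velocity at frequencies of size $\lambda$ satisfies $\|u_\lambda\|_{L^\infty}\sim\lambda^{(3-\delta)/2}\|u_\lambda\|_{L^2}$. The corresponding upper bound can be imposed by counting modes.

\begin{Definition}
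A restriction is {\it $\delta$-sparse} if there is a constant $C$ such that $\#\{k\in S:|k|\leq R\}\leq CR^{3-\delta}$ for all $R\geq1$.
\end{Definition}

Every restriction is $0$-sparse. We give $\T^3$ unit measure and write $\|f\|_{H^s}^2=\sum|k|^{2s}|\hat f_k|^2$. Let $f$ have spectrum in a $\delta$-sparse set. By the Cauchy-Schwarz inequality, $\|f_\lambda\|_{L^\infty}\lesssim\lambda^{(3-\delta)/2}\|f_\lambda\|_{L^2}$. Interpolation and the Littlewood-Paley inequality then give
\begin{equation}\label{sob}
\|f\|_{L^p}\lesssim\|f\|_{H^{(3-\delta)(\frac12-\frac1p)}},\qquad 2\leq p<\infty.
\end{equation}
The strain at frequency $\lambda$ is thus at most $C\lambda^\theta\|u_\lambda\|_{L^2}$, where
\[\theta=\frac{5-\delta}{2}\]
is the exponent of the dyadic models in \cite{Dai}. Here and below, $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $cB\leq A\leq CB$ with positive constants.

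\section{Derivation of a dyadic system from the restricted equation}
\label{sec-der}

\subsection{Equation for the amplitudes}

Odd fields in the range of $\PM$ have the form
\begin{equation}\label{odd}
u=i\sum_{k\in S}a_kv_ke^{ik\cdot x},\qquad a_k=a_{-k}\in\R.
\end{equation}
For such fields (\ref{rnse}) reads
\begin{equation}\label{ode}
\begin{split}
\ddt a_k&=-\nu|k|^{2\alpha}a_k+\frac12\sum_{p,q\in S,\ p+q=k}\Gamma(p,q)a_pa_q,\\
\Gamma(p,q)&=\big[(v_p\cdot q)v_q+(v_q\cdot p)v_p\big]\cdot v_{p+q}.
\end{split}
\end{equation}
A {\it triad} is a triple $k,p,q\in S$ with $k+p+q=0$, up to order and overall sign. We have $\Gamma(-p,-q)=\Gamma(p,q)$. Since $v_p\perp p$, every triad satisfies
\begin{equation}\label{gamma}
|\Gamma(p,q)|\leq2|k|,\qquad \Gamma(p,q)+\Gamma(q,k)+\Gamma(k,p)=0.
\end{equation}

\subsection{Parameters}

Let $0\leq\delta<1$, $0\leq2\alpha<\theta$, $\nu\geq0$ and $s>0$ be given. Fix $d,\beta,\beta'$ such that
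\begin{equation}\label{para}
2<d<3-\delta,\quad \max\Big\{2,\,2\alpha,\,\frac{5d}6,\,1+\frac d2-s\Big\}<\beta<1+\frac d2,\quad 2<\beta'<\beta.
\end{equation}
Define
\[\lambda_j=2^{j^3},\qquad\Lambda_j=2^{3j^2},\qquad\kappa_j=\exp(-\Lambda_j^\beta),\qquad\eta_j=\exp(-\Lambda_j^{\beta'}).\]
The construction starts at a large index $J$. Constants $c,C>0$ depend on the numbers fixed above, but not on $j$ or $J$. The symbol $o(1)$ denotes a quantity that tends to zero as $J\to\infty$, uniformly in $j\geq J-1$. We write $\epsilon_j=\lambda_j^{-c}$, where $c$ may be decreased finitely many times. Note that
\[\frac{\lambda_{j+1}}{\lambda_j}=\Lambda_j^{1+o(1)},\quad\Lambda_{j+1}=\Lambda_j^{1+o(1)},\quad\Lambda_j=\lambda_j^{o(1)},\quad 2^j\log\lambda_j=\Lambda_j^{o(1)}.\]
Moreover $\kappa_j\leq\eta_j$ and $\kappa_{j+1}\leq\kappa_j^2$, and $\eta_j$ is smaller than any fixed negative power of $\lambda_j$.

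\subsection{The wave vectors}

Let $f_1=(1,1,1)$, $f_2=(-1,1,1)$, $f_3=(1,-1,1)$. Coordinates in this basis are called $f$-coordinates. Put $G_j=\lceil\Lambda_j^{d/3}\rceil$, $h_0=2$ and $h_j=4G_jh_{j-1}$. With integer digits $n_l$ and $n_{i,l}$, define
\begin{equation}\notag
\begin{split}
\G_j&=\Big\{4h_{j-1}\sum_{l=1}^3n_lf_l:\ 0\leq n_l\leq G_j\Big\},\\
X_j&=\Big\{\sum_{i=1}^{j-1}4h_{i-1}\sum_{l=1}^3n_{i,l}f_l:\ 0\leq n_{i,l}\leq2^{i-j}G_i\Big\},\qquad Q_j=\G_j+X_j.
\end{split}
\end{equation}
Since $2\sum_{i'<i}h_{i'}<4h_{i-1}$, a vector determines its digits, even if the digits of index $i$ range over $[0,2G_i]$. The $f$-coordinates of $Q_j$ lie in $[0,\frac87h_j]$, and those of $X_{j+1}$ lie in $[0,\frac47h_j]$. We have
\begin{equation}\label{sum}
X_{j+1}+X_{j+1}\subset Q_j,\qquad h_if_l\notin Q_j-Q_j\quad\text{for }1\leq i<j.
\end{equation}
For the second property, note that adding $h_if_l$ raises $n_{i,l}$ by $G_i$, whereas $n_{i,l}\leq G_i/2$ in $Q_j$. From $|Q_j|=(G_j+1)^3|X_j|$ and $8^{-j}|Q_j|\leq|X_{j+1}|\leq|Q_j|$ we get
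\begin{equation}\label{size}
\frac{|Q_j|}{|X_j|},\ \frac{|X_{j+1}|}{|X_j|}=\Lambda_j^{d+o(1)},\qquad|X_j|,\ |Q_j|=\lambda_j^{d+o(1)},\qquad h_j=\lambda_j^{\frac d3+o(1)}.
\end{equation}

Let $e_1,e_2,e_3$ be the standard basis. Set $E_j=e_2$ if $j-J$ is even, and $E_j=e_1$ otherwise. Define horizontal vectors by $K_j=(\lambda_j+1)E_j$ for $j=J-1,J$, and
\[K_j=2K_{j-1}+N_jK_{j-2},\qquad N_j=\frac{\lambda_j}{\lambda_{j-2}}+1,\qquad j>J.\]
Let $K_j'=K_j-K_{j-1}$. Since $N_j$ is odd and $\sum_{j\geq J}\lambda_{j-1}/\lambda_j=o(1)$, we have
\[K_j\equiv E_j\pmod 2,\qquad K_j=\lambda_j(E_j+o(1)).\]
The {\it clusters} $B_j$ ($j\geq J-1$) and $B_j'$ ($j\geq J$), and the {\it low modes} $F_j$ ($j\geq J$), are
\[B_j=K_j+\G_j+X_j,\qquad B_j'=K_j'+\G_j-X_j,\qquad F_j=\{h_jf_1,h_jf_2,h_jf_3\}.\]

The cluster $B_{j-1}$ will amplify $B_j\cup B_j'$, separately for each $g\in\G_j$. For $j>J$ we add a {\it chain} $Z_j$, whose task is to deliver almost the same seed for every $g$. Let $r_j=2j^3G_j^2$, and note that $r_j/N_j=o(1)$ because $d<3$. A {\it long step} is the vector $K_{j-2}$. A {\it short step} in the direction $f_l$ is either of the vectors $\pm h_{j-1}f_l$. A {\it path} starts at
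\[z_j=K_{j-1}+K_{j-2}\]
and first makes $N_j-1-6r_j$ long steps. It then repeats the pattern (short, long, long) $3r_j$ times. The first $r_j$ short steps have direction $f_1$, the next $r_j$ have direction $f_2$, and the rest have direction $f_3$. The number of steps is
\[m_j=N_j-1+3r_j=\Lambda_j^{2+o(1)}.\]
Let the {\it layer} $Z_j^i$ be the set of possible positions after $i$ steps, and let $Z_j=\bigcup_{0\leq i<m_j}Z_j^i$. Then $|Z_j|\leq\Lambda_j^C$. For $k\in Z_j^i$, let $\pi(k)$ be the number of ways to reach $k$ in $i$ steps.

The last layer $Z_j^{m_j}$, which is not part of $Z_j$, meets $B_j'$ exactly in $K_j'+\G_j$. If $g$ has digits $n_l$, then $\pi(K_j'+g)=\prod_l\binom{r_j}{r_j/2+2n_l}$. The inequality $\binom{2R}{R+x}\geq(1-x^2/R)\binom{2R}{R}$ gives
\begin{equation}\label{flat}
1-12j^{-3}\leq\frac{\pi(K_j'+g)}{\pi(K_j')}\leq1,\qquad g\in\G_j.
\end{equation}
A point of $Z_j^i$ has the form $K_{j-1}+nK_{j-2}+h_{j-1}\sum b_lf_l$, where $n$ and the class of $(b_1,b_2,b_3)$ modulo $2$ depend only on $i$. Each $n$ belongs either to one layer, or to two consecutive layers of different classes. The second alternative never occurs for two consecutive values of $n$. Therefore:
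\begin{equation}\label{short}
\begin{gathered}
\text{two points of }Z_j\cup Z_j^{m_j}\text{ that differ by }K_{j-2}\text{ or by }h_{j-1}f_l\\
\text{are consecutive positions of a path.}
\end{gathered}
\end{equation}

Finally, with undefined sets taken to be empty, the $j$-th {\it stage} and the set $S$ are
\[S_j=\pm(B_j\cup B_j'\cup F_j\cup Z_j),\qquad S=\bigcup_{j\geq J-1}S_j.\]
Apart from the six vectors $\pm F_j$, the modes of $S_j$ have length between $\lambda_{j-1}/2$ and $2\lambda_j$. Since $|S_j|=\lambda_{j-1}^{d+o(1)}$, $h_j\geq4^j$ and $d<3-\delta$, the set $S$ is $\delta$-sparse.

\subsection{The triads}

The stage of a triad is the largest $j$ for which it has a member in $S_j$.

\begin{Lemma}\label{le-triad}
Every triad of stage $j$ is of one of the following types.
\begin{itemize}
\item[(a)] $k=k'+p$, where $k=K_j+g+x$, $k'=K_j'+g-x'$ and $p=K_{j-1}+x+x'$, with $g\in\G_j$ and $x,x'\in X_j$.
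\item[(b)] $z_j=K_{j-1}+K_{j-2}$.
\item[(c)] $k'=k+p$, where $k\in Z_j^{i-1}$ and $k'\in Z_j^i\cap S$ are consecutive positions of a path.
\item[(d)] $h=k-k'$, where $h\in F_j$, and $k,k'$ are both in $B_j$ or both in $B_j'$.
\item[(e)] All three members are in $S_j$, and at least two are in $\pm Z_j$.
\end{itemize}
\end{Lemma}
\pf
Write each mode as a {\it carrier} plus an {\it offset}. Up to sign, the carrier is $K_j$ on $B_j$, $K_j'$ on $B_j'$, $K_{j-1}+nK_{j-2}$ on $Z_j$, and $0$ on $F_j$. Offsets belong to $2\Z^3$ and nonzero carriers do not. Thus the only modes in $2\Z^3$ are those of the sets $\pm F_i$. Offsets of stages up to $j$ have length at most $\lambda_j^{d/3+o(1)}\leq\lambda_{j-5}/3$. We call two points {\it near} if their distance is at most $\lambda_{j-5}$. The sum of the carriers in a triad of stage $j$ is near $0$.

Let $j>J$, and write $(\xi_1,\xi_2)$ for $\xi_1K_{j-1}+\xi_2K_{j-2}$. The nonzero carriers of stage $j$ are the integer points $\pm(1,n)$, $1\leq n\leq N_j$, and $\pm(2,N_j)$. Those of stage $j-1$ are $\pm(1,0)$, $\pm(1,-1)$, and $\pm(\tau,1-2\tau)$ with $\tau=n/N_{j-1}\in(0,1)$. The last ones are at distance $\gtrsim\lambda_{j-3}$ from all integer points. The remaining earlier carriers have length at most $(1+o(1))\lambda_{j-2}$, and those different from $K_{j-2}$ are at distance $\gtrsim\lambda_{j-4}$ from it. Hence the only earlier carriers near a nonzero integer point are
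\begin{equation}\label{near}
\pm(1,0),\qquad\pm(1,-1),\qquad\pm(0,1).
\end{equation}

Suppose first that one member lies in $\pm F_j$. The other two are congruent modulo $2$. They cannot lie in $2\Z^3$, since three vectors of the form $\pm h_if_l$ never add up to zero. The third Cartesian component of a mode of an earlier stage is at most $\max\{4h_{j-1},3r_{j-1}h_{j-2}\}<h_j/2$ in absolute value. So one of the two members belongs to $S_j$. By (\ref{near}) so does the other, and their carriers are opposite. This gives (d) or (e).

Suppose now that no member lies in $\pm F_j$. If all three are in $S_j$, the relation between the carriers is $(2,N_j)=(1,n)+(1,n')$. Then $n,n'<N_j$, which gives (e).

If exactly two members are in $S_j$, then by (\ref{near}) the triad has the form $k'-k=p$ with $k,k'\in B_j\cup B_j'\cup Z_j$. After exchanging $k$ and $k'$ if necessary, the difference of their carriers is $(1,0)$, $(0,1)$ or $(0,0)$.

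In the case $(1,0)$ we have $k'\in B_j$, $k\in B_j'$ and $p\in B_{j-1}$. The components of $k$ and $k'$ in $\G_j$ agree, because the $f$-coordinates of $\G_j$ are multiples of $4h_{j-1}$ and those of $Q_{j-1}\supset X_j+X_j$ lie in $[0,\frac87h_{j-1}]$. This gives (a).

In the case $(0,1)$ we have $p=K_{j-2}+q$ with $q\in Q_{j-2}$, $k\in Z_j$ and $k'\in Z_j\cup B_j'$. Put $x=0$ if $k'\in Z_j$, and write $k'=K_j'+g-x$ otherwise. The $f$-coordinates of $q+x$ are multiples of $h_{j-1}$ and lie in $[0,h_{j-1})$. Hence $q=x=0$, and (\ref{short}) gives (c).

In the case $(0,0)$ we have $p\in2\Z^3$, so $p\in\pm F_i$ with $i<j$. By (\ref{sum}), $k$ and $k'$ are not in a cluster. Thus $k,k'\in Z_j$ and $i=j-1$, and (\ref{short}) gives (c).

If exactly one member is in $S_j$, write the triad as $k=p+q$ with $k\in B_j\cup B_j'\cup Z_j$. The form $2\xi_1+\xi_2$ is at least $3$ on the carrier of $k$. It equals $2$ on $K_{j-1}$ and is at most $1+o(1)$ on all other earlier carriers. Hence, say, $p\in B_{j-1}$. By (\ref{near}), $q\in B_{j-2}$ and $k$ has carrier $(1,1)$, so $k=z_j$. The offsets of $p$ and $q$ have nonnegative $f$-coordinates and add up to zero. They both vanish, which gives (b).

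There is no triad of stage $J-1$. For $j=J$ the carriers are $0$, $\pm K_{J-1}$, $\pm K_J$ and $\pm K_J'$, and the same reasoning leaves only (a) and (d).
\cbdu

By (\ref{sum}), every relation in (a) is a triad when $j\geq J$.

\subsection{The polarizations}

\begin{Lemma}\label{le-pol}
The vectors $v_k$ can be chosen so that, in the notation of Lemma \ref{le-triad}, the following hold.
\begin{itemize}
\item[(a)] Both $\Gamma(p,k')$ and $\Gamma(-p,k)$ equal $\gamma_{j-1}+O(\lambda_j^{d/3+o(1)})$, where $\gamma_{j-1}\sim\lambda_{j-1}$ depends only on $j$.
\item[(b)] $\Gamma(K_{j-1},K_{j-2})=\kappa_j$.
\item[(c)] $\Gamma(p,k)=\Gamma_{j,i}(1+O(\epsilon_j))$, where $\Gamma_{j,i}$ depends only on $j,i$ and $1\leq\Gamma_{j,i}\lesssim\lambda_j$.
\item[(d)] $\Gamma(k,-k')\sim h_j$.
\end{itemize}
\end{Lemma}
\pf
We assign to each $k\in B_j\cup B_j'\cup Z_j$ a unit vector orthogonal to its carrier, and let $v_k$ be the normalized projection of this vector onto $k^\perp$. Replacing these modes by their carriers, and the $v_k$ by the assigned vectors, changes a coefficient of stage $j$ by $O(\lambda_j^{d/3+o(1)})$.

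To $B_j$ we assign a unit vector $V_j\perp K_j$ with $V_j=\frac45E_{j-1}+\frac35e_3+o(1)$. If $V_j'$ is assigned to $B_j'$, the leading parts of the two coefficients in (a) are
\begin{equation}\notag
\begin{split}
\gamma_+&=(V_{j-1}\cdot K_j)(V_j\cdot V_j')+(V_j'\cdot K_{j-1})(V_{j-1}\cdot V_j),\\
\gamma_-&=-(V_{j-1}\cdot K_j)(V_j\cdot V_j')+(V_j\cdot K_{j-1})(V_{j-1}\cdot V_j').
\end{split}
\end{equation}
Thus $\gamma_+-\gamma_-=V_j'\cdot W$, where $W=\frac85\lambda_j(V_j+o(1))$ does not depend on $V_j'$. Take $V_j'$ orthogonal to both $K_j'$ and $W$, with the sign for which $V_j'=-\frac35E_{j-1}+\frac45e_3+o(1)$. Then $\gamma_+=\gamma_-=:\gamma_{j-1}$, and
\[2\gamma_{j-1}=\Big(-\frac35\cdot\frac9{25}+\frac45\cdot\frac{12}{25}+o(1)\Big)\lambda_{j-1}=\Big(\frac{21}{125}+o(1)\Big)\lambda_{j-1}.\]
This proves (a).

For $h=h_jf_l$ let $v_h=\frac1{\sqrt6}\big(3(f_l\cdot E_j)E_j-f_l\big)$, which is a unit vector orthogonal to $f_l$. With $V=V_j$ or $V=V_j'$, the coefficient in (d) is
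\[-2h_j\big((V\cdot f_l)(V\cdot v_h)+o(1)\big)=\frac{2h_j}{\sqrt6}\big((V\cdot f_l)^2+o(1)\big).\]
Since $|V\cdot f_l|\geq\frac15-o(1)$, (d) follows.

In (b), the bracket in the definition of $\Gamma$ equals $\frac45\lambda_{j-1}(V_{j-1}+o(1))$. So there are two unit vectors $v_{z_j}\perp z_j$ for which (b) holds, and they equal $\pm(-\frac35E_j+\frac45e_3)+o(1)$. We choose between them below.

To $k\in Z_j^i$, $0<i<m_j$, we assign $\varsigma_i(-1)^{\omega(k)}e_3$. Here $\varsigma_i=\pm1$, and $\omega(k)$ is the number of short steps with a minus sign needed to reach $k$. For a long step,
\[\Gamma(p,k)=(V_{j-2}\cdot K_{j-1})(v_k\cdot v_{k'})+O(\lambda_{j-2}),\]
which has size $\sim\lambda_{j-1}$. For a short step $p=\pm h$ we have $k=\lambda_j(E_j+o(1))$, and
\[\Gamma(p,k)=\pm(v_h\cdot k)(v_k\cdot v_{k'})+O(h_{j-1}),\]
which has size $\sim\lambda_j$. The factor $(-1)^\omega$ cancels the sign $\pm$. At the last step, $\omega(k)=\sum_l(r_j/2-2n_l)$ has the same parity for all $g\in\G_j$. Hence for each $i$ all coefficients of the $i$-th step agree up to a factor $1+O(\epsilon_j)$. We make them positive by choosing successively $\varsigma_{m_j-1},\dots,\varsigma_1$ and then $v_{z_j}$.
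\cbdu

This completes the definition of $\mathcal M$.

\subsection{The dyadic system}

Let
\[M_j(t)=\sup\{|a_k(t)|:\ k\in S_i,\ i\geq j\}.\]
For $j\geq J$ and $g\in\G_j$ we collect amplitudes into the vector
\[y_j^g=\big((a_{K_j+g+x})_{x\in X_j},\ (a_{K_j'+g-x})_{x\in X_j}\big),\]
and we define the symmetric matrices
\[T_j=\big(\gamma_{j-1}a_{K_{j-1}+x+x'}\big)_{x,x'\in X_j},\qquad L_j=\begin{pmatrix}0&T_j\\T_j&0\end{pmatrix}.\]
It is essential that $L_j$ does not depend on $g$. If $a_k$ is an entry of $y_j^g$, let $\mathcal A_k$ be the corresponding entry of $L_jy_j^g$. For the other modes of $B_j\cup B_j'\cup F_j\cup Z_j$, let $\mathcal A_k=0$.

\begin{Lemma}\label{le-red}
Let $a$ solve (\ref{ode}) with $\sum a_k^2\leq1$. For $k\in B_j\cup B_j'\cup F_j\cup Z_j$,
\begin{equation}\label{red}
\ddt a_k=\mathcal A_k+\mathcal D_k+O\big(\lambda_j^{\beta-c}M_j+\kappa_j\big),
\end{equation}
where $|\mathcal D_k|\lesssim\lambda_j|Q_{j+1}|M_{j+1}^2$, and $\mathcal D_k=0$ unless $k\in B_j$.
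\end{Lemma}
\pf
Let $\mathcal D_k$ be the contribution of the triads of type (a) and stage $j+1$. Its bound follows from (\ref{gamma}).

By the Cauchy-Schwarz inequality, the sum of $|a_p|$ over a cluster of stage $j-1$ or $j$ is at most $\lambda_j^{d/2+o(1)}$. Thus the triads of type (a) and stage $j$ act on $y_j^g$ by $L_j$ plus a matrix whose absolute row and column sums are at most $\lambda_j^{5d/6+o(1)}$. In the same way, the triads of type (d) contribute at most $\lambda_j^{5d/6+o(1)}M_j$ when $k\in F_j$.

By Lemma \ref{le-triad}, $k$ belongs to at most $\Lambda_j^C$ other triads. One of them may produce the source $\kappa_ja_{K_{j-1}}a_{K_{j-2}}$. Each of the rest has a second member of stage at least $j$, and contributes $O(\lambda_jM_j)$. The dissipation contributes $O(\lambda_j^{2\alpha}M_j)$. We conclude by (\ref{para}).
\cbdu

\begin{Remark}
If $a$ is a positive constant on $B_{j-1}$, the largest eigenvalue of $L_j$ is $\lambda_{j-1}^{1+d/2+o(1)}\|a\|_{\ell^2(B_{j-1})}$. So $\mathcal A$ and $\mathcal D$ correspond to the two Obukhov terms of the dyadic NSE in \cite{Dai}, with intermittency dimension $3-d$. The chain takes the place of the Katz-Pavlovi\'c term, which feeds an empty shell.
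\end{Remark}

\section{Notions of solutions}

In this section and the next, $\mathcal M$ is an arbitrary restriction.

\begin{Definition}
A strong solution of (\ref{rnse}) on $[0,T)$ is a field that satisfies (\ref{rnse}) and belongs to $C^1([0,T);H^n)$ for every $n$. It blows up at a time $T_*<\infty$ if $[0,T_*)$ is its maximal interval of existence.
\end{Definition}

Since $\PM$ is self-adjoint and commutes with Fourier multipliers, it drops out of all $H^n$ energy identities. In particular $\|u\|_{L^2}$ does not increase. For $n\geq1$ we use the transport cancellation and the bound $\big||p+q|^n-|q|^n\big||q|\lesssim|p||q|^n+|p|^n|q|$. This gives
\begin{equation}\label{Hn}
\frac12\ddt\|u\|_{H^n}^2+\nu\|u\|_{H^{n+\alpha}}^2\leq C_n\int_{\T^3}\Phi_1\Phi_n^2\,dx,\qquad\Phi_n=\sum_{k\in S}|k|^n|\hat u_k|e^{ik\cdot x}.
\end{equation}
The right hand side is $\lesssim\|u\|_{H^3}\|u\|_{H^n}^2$, and the same estimate holds for finite truncations of $S$. The classical energy method therefore applies. Every smooth $u_0=\PM u_0$ has a unique maximal strong solution, which continues as long as its $H^3$ norm is bounded. By uniqueness, odd data give solutions of the form (\ref{odd}).

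\section{Existence of global strong solutions}

The following theorem adapts the classical argument of Lions \cite{Li}, which corresponds to $\delta=0$.

\begin{Theorem}\label{thm-global}
Let $0\leq\delta\leq1$, $\nu>0$ and $2\alpha\geq\frac{5-\delta}2$. If $\mathcal M$ is $\delta$-sparse, then every maximal strong solution of (\ref{rnse}) is global.
\end{Theorem}
\pf
Let $\alpha_0=\theta/2\in[1,\alpha]$. Define $p_1,p_2\in[2,\infty)$ by
\[(3-\delta)\Big(\frac12-\frac1{p_1}\Big)=\alpha_0-1,\qquad(3-\delta)\Big(\frac12-\frac1{p_2}\Big)=\frac{\alpha_0}2.\]
Then $\frac1{p_1}+\frac2{p_2}=1$. H\"older's inequality, (\ref{sob}) and interpolation give
\[\int_{\T^3}\Phi_1\Phi_3^2\,dx\lesssim\|u\|_{H^{\alpha_0}}\|u\|_{H^{3+\alpha_0/2}}^2\leq\|u\|_{H^\alpha}\|u\|_{H^3}\|u\|_{H^{3+\alpha}}.\]
By (\ref{Hn}), $\ddt\|u\|_{H^3}^2\lesssim\|u\|_{H^\alpha}^2\|u\|_{H^3}^2$. The energy law bounds $\int\|u\|_{H^\alpha}^2dt$, and Gr\"onwall's inequality finishes the proof.
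\cbdu

\section{Blow-up of odd solutions}\label{sec-blow}

We now show that the condition on $\alpha$ in Theorem \ref{thm-global} is sharp for every $\delta\in[0,1)$.

\begin{Theorem}\label{thm-blow}
Let $0\leq\delta<1$, $0\leq2\alpha<\frac{5-\delta}2$, $\nu\geq0$ and $s>0$. There exist a $\delta$-sparse restriction $\mathcal M$ and a trigonometric polynomial $u_0=\PM u_0$ with $\|u_0\|_{L^2}\leq1$, such that the strong solution of (\ref{rnse}) with data $u_0$ blows up at a time $T_*<1$, and
\[\limsup_{t\to T_*}\|u(t)\|_{H^s}=\infty.\]
\end{Theorem}
\pf
Let $\mathcal M$ be the restriction of Section \ref{sec-der}, with $J$ large. Put
\[\mu_j=\gamma_j|X_{j+1}|,\qquad\Theta_{J-1}=\lambda_{J-1}^\beta,\qquad A_{J-1}=\Theta_{J-1}/\mu_{J-1}.\]
Define $u_0$ by (\ref{odd}), with $a_k=A_{J-1}$ on $\pm B_{J-1}$, $a_k=\eta_J$ on $\pm(B_J\cup B_J')$, and $a_k=0$ elsewhere. Then $\|u_0\|_{L^2}^2=\lambda_J^{2\beta-2-d+o(1)}\leq1$. Hence $\sum a_k^2\leq1$ on the maximal interval $[0,T_*)$.

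We construct times $0=t_J<t_{J+1}<\cdots<T_*$, and we write
\[A_i=\min_{k\in B_i}a_k(t_{i+1}),\qquad\Theta_i=\mu_iA_i,\qquad R_j=\exp\Big(10\sum_{J\leq i<j}i^{-2}\Big)=1+o(1).\]
The number $\Theta_i$ is the rate at which $B_i$ amplifies the next stage. We say that the cascade has {\it reached stage $j$} if $t_J,\dots,t_j$ are defined and the following hold.
\begin{itemize}
\item[(P1)] $\frac12\Lambda_{i+1}^\beta\leq\Theta_i/\Theta_{i-1}\leq2\Lambda_{i+1}^\beta$ and $t_{i+1}-t_i\leq2\Lambda_i^{\beta'}/\Theta_{i-1}$, for $J\leq i<j$.
\item[(P2)] $M_i\leq\eta_i$ on $[0,t_i]$, for $J\leq i\leq j$.
\item[(P3)] $|a_k(t_j)|\leq(5-2^{i+1-j})A_i$, for $k\in S_i$ and $i<j$.
\item[(P4)] $a_k(t_j)\leq R_jA_{j-1}$, for $k\in B_{j-1}$.
\item[(P5)] There is $w\in\R^{X_j}$ with $\min w\geq\eta_j/2$ and $\max w\leq R_j\min w$, such that $|y_j^g(t_j)-(w,w)|\leq j^{-2}(w,w)$ entrywise, for all $g\in\G_j$.
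\end{itemize}
These properties hold for $j=J$. By Lemma \ref{le-step} below, they hold for every $j$. From (P1) and (\ref{size}) we obtain
\begin{equation}\label{scale}
\Theta_i=\lambda_i^{\beta+o(1)},\qquad A_i=\lambda_i^{\beta-1-d+o(1)},\qquad\frac{A_i}{A_{i-1}}=\Lambda_i^{\beta-1-d+o(1)}.
\end{equation}
In particular $t_{i+1}-t_i\leq\lambda_i^{-\beta+o(1)}$, so all $t_j$ are less than $\frac12$. On the other hand, by (\ref{para}),
\[\|u(t_{j+1})\|_{H^s}\gtrsim\lambda_j^s|Q_j|^{\frac12}A_j=\lambda_j^{s+\beta-1-\frac d2+o(1)}\to\infty.\]
Therefore $T_*=\lim t_j\leq\frac12$.
\cbdu

\begin{Theorem}\label{thm-lap}
Let $\alpha=1$ and $\nu>0$. If $S$ has $O(R^2)$ points in the ball of radius $R$, all maximal strong solutions of (\ref{rnse}) are global. For every $\varepsilon>0$ there is a restriction with $O(R^{2+\varepsilon})$ such points for which a strong solution blows up.
\end{Theorem}
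\pf
Apply Theorem \ref{thm-global} with $\delta=1$ and Theorem \ref{thm-blow} with $\delta=\max\{0,1-\varepsilon\}$.
\cbdu

\begin{Remark}
The blow-up solution of Theorem \ref{thm-lap} obeys the $H^n$ balance law of the unforced NSE for every $n$, with the same trilinear term. Thus these identities alone cannot imply regularity. We do not obtain a singular solution of the NSE itself, since the discarded part of $u\cdot\nabla u$ is not small. The choice of one polarization for each wave vector is also used in an essential way, and projections that keep both polarizations are not covered.
\end{Remark}

Two auxiliary estimates are needed for Lemma \ref{le-step}. The first shows that the later stages stay inactive while the current one is small.

\begin{Lemma}\label{le-tail}
Let $j\geq J$ and $t<\min\{1,T_*\}$. Assume that $M_j\leq\eta_j$ on $[0,t]$ and that $\lambda_{j-1}\int_0^t|a_{K_{j-1}}|\leq1$. Then $M_{j+1}\leq C\kappa_{j+1}\eta_j$ on $[0,t]$.
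\end{Lemma}
\pf
Let $\mathcal N$ be the sum of $a_k^2$ over the tail $\bigcup_{i>j}S_i$, so that $\mathcal N(0)=0$. By (\ref{gamma}), triads inside the tail do not contribute to $\ddt\mathcal N$. A triad with exactly one member $p$ outside the tail contributes $O(|p||a_pa_qa_k|)$. By Lemma \ref{le-triad}, such a $p$ lies in $\pm(B_j\cup F_j\cup\{K_{j-1}\})$. The only triad with exactly one member in the tail is $z_{j+1}=K_j+K_{j-1}$. Hence
\[\ddt\mathcal N\lesssim\big(\lambda_j|S_j|\eta_j+\lambda_{j-1}|a_{K_{j-1}}|\big)\mathcal N+\kappa_{j+1}\eta_j\mathcal N^{\frac12},\]
and Gr\"onwall's inequality applies.
\cbdu

The second says that no error is amplified much more than a nonnegative vector. Below, $\|\cdot\|_p$ is the $\ell^p$ norm.

\begin{Lemma}\label{le-prop}
Let $T(t)$ be a continuous symmetric matrix whose entries are positive and, at each time, within a factor $2$ of one another. Let $U=U(t,t')$, $t\geq t'$, be the propagator of $\left(\begin{smallmatrix}0&T\\T&0\end{smallmatrix}\right)$. Then $U$ has nonnegative entries, and
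\[\|U\zeta\|_1\|\xi\|_1\leq2\|\zeta\|_1\|U\xi\|_1\]
for every vector $\zeta$ and every vector $\xi$ with nonnegative entries.
\end{Lemma}
\pf
The first statement follows from Picard iteration. The vector of column sums of $U$ is $(\chi,\chi)$, where $\chi(t')=\mathbf 1+\int_{t'}^tT\chi$. Since $(T\chi)_x\leq2(T\chi)_{x'}$ for all $x,x'$, we have $\max\chi\leq2\min\chi$. It remains to note that $\|U\zeta\|_1\leq\|\zeta\|_1\max\chi$ and $\|U\xi\|_1\geq\|\xi\|_1\min\chi$.
\cbdu

\begin{Lemma}\label{le-step}
Let $J$ be large enough. If the cascade has reached stage $j\geq J$, then it reaches stage $j+1$.
\end{Lemma}
\pf
Write $\lambda=\lambda_j$, $\epsilon=\epsilon_j$, $\Theta=\Theta_{j-1}$ and $\kappa=\kappa_{j+1}$. The relations (\ref{scale}) are available for $i<j$. If $j>J$, then (P1) and (P2) give $\lambda_{j-1}\int_0^{t_j}|a_{K_{j-1}}|\leq\lambda_{j-1}(\eta_{j-1}+t_j-t_{j-1})\leq1$. If $j=J$, the integral is zero. So Lemma \ref{le-tail} yields
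\begin{equation}\label{start}
M_{j+1}\leq C\kappa\eta_j\quad\text{on }[0,t_j].
\end{equation}

Let $w(t)$ solve $\ddt w=T_jw$, starting at $t_j$ from the vector in (P5). Let $\bar w$ be the mean of its entries, and let $\sigma=\mu_j\bar w$. Consider the conditions
\begin{itemize}
\item[(B1)] $|a_k|\leq5A_i$, for $k\in S_i$ and $i<j$;
\item[(B2)] $|a_k-a_k(t_j)|\leq j^{-2}A_{j-1}$, for $k\in B_{j-1}$;
\item[(B3)] $M_j\leq4\bar w$;
\item[(B4)] $\sigma\leq2\Lambda_{j+1}^\beta\Theta$;
\item[(B5)] $M_{j+1}\leq\eta_{j+1}$.
\end{itemize}
They are strict at $t_j$, where $\eta_j/2\leq\bar w\leq2\eta_j$. Let $\bar t$ be the supremum of all $t<\min\{1,T_*\}$ such that they hold on $[t_j,t]$, and let $I=[t_j,\bar t\,]$. We will take $t_{j+1}=\bar t$.

\medskip
\noindent{\it Step 1: the length of $I$.}
By (P4) and (B2), the entries of $T_j$ equal $(1+o(1))\Theta/|X_j|$, and their ratios are at most $R_je^{3/j^2}$. The same bound then holds for the ratios of the entries of $T_jw$. Therefore
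\begin{equation}\label{w}
\max w\leq R_je^{3/j^2}\min w,\qquad\ddt\bar w=(1+o(1))\Theta\bar w.
\end{equation}
Condition (B4) implies
\begin{equation}\label{wmax}
\bar w\leq\Lambda_j^{\beta-1-d+o(1)}A_{j-1}\leq1.
\end{equation}
Since $\bar w(t_j)\geq\eta_j/2$, it follows that
\begin{equation}\label{len}
|I|\leq2\Lambda_j^{\beta'}/\Theta=\lambda^{-\beta+o(1)}.
\end{equation}
In particular $\bar t<1$, and $\lambda\int_0^{\bar t}|a_{K_j}|\leq\lambda(\eta_j+|I|)\leq1$. By (\ref{start}) and (B5), we may apply Lemma \ref{le-tail} with the indices $j+1,j+2,\dots$ in turn. We obtain
\begin{equation}\label{far}
M_i\leq\kappa_i\quad\text{on }[0,\bar t\,),\qquad i\geq j+2.
\end{equation}
Thus the $H^3$ norm is bounded, and $\bar t<T_*$. By continuity, one of (B1)--(B5) is an equality at $\bar t$.

\medskip
\noindent{\it Step 2: stage $j$.}
By (B3) and (B5), equation (\ref{red}) becomes $\ddt a_k=\mathcal A_k+O(\lambda^{\beta-c}\bar w)$ on this stage. The propagator of $L_j$ has nonnegative entries, and it maps $(w,w)(t')$ to $(w,w)(t)$. Duhamel's formula, (P5) and (\ref{len}) give
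\begin{equation}\label{follow}
|y_j^g-(w,w)|\leq(j^{-2}+\epsilon)(w,w)\leq2j^{-2}(w,w)\quad\text{on }I.
\end{equation}
On $F_j\cup Z_j$ we get $|a_k|\leq\eta_j+\epsilon\bar w$. Hence $M_j\leq3\bar w$, and (B3) is strict. By (\ref{w}) and (\ref{follow}), on $I$ we have
\begin{equation}\label{ratio}
a_k=(1+o(1))\bar w,\qquad a_k\leq R_je^{8/j^2}a_{k'}\qquad\text{for all }k,k'\in B_j\cup B_j'.
\end{equation}

Let $h\in F_j$. It belongs to at least $|X_j|$ triads of type (d), since $h\in\G_j$. By (\ref{ratio}) and Lemma \ref{le-pol}, each triad of this type contributes at least $ch_j\bar w^2$ to $\ddt a_h$. There are at most $\Lambda_j^C$ other triads through $h$, of type (e) and stage $j$ or of type (c) and stage $j+1$. Each of them contributes $O(h_jM_j^2)$. Thus $\ddt a_h+\nu|h|^{2\alpha}a_h\geq\bar w^2$. As $|a_h(t_j)|\leq\eta_j$, we conclude that
\begin{equation}\label{low}
\tilde a_h(t):=a_h(t)+\eta_j\geq\frac12\int_{t_j}^t\bar w^2.
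\end{equation}

\medskip
\noindent{\it Step 3: the earlier stages.}
Let $k\in B_i\cup B_i'\cup F_i\cup Z_i$ with $i<j$. By (B1), (B3), (\ref{scale}) and (\ref{wmax}), we have $M_i\leq5A_i$. Also $|\mathcal A_k|\leq25\Theta_{i-1}A_i$ if $i\geq J$. So (\ref{red}) and (P1) give
\[\Big|\ddt a_k-\mathcal D_k\Big|\lesssim\Lambda_{i+1}^{-\beta}\Theta_iA_i.\]
If $i\leq j-2$, then $|\mathcal D_k|\leq\Lambda_i^{2\beta-2-d+o(1)}\Theta_iA_i\leq\Theta_iA_i$. In this case $a_k$ changes on $I$ by at most
\[C\Theta_i|I|A_i\leq C\Lambda_j^{\beta'-\beta}2^{i-j}A_i\leq2^{i-j}A_i.\]
If $i=j-1$, we use the exponential growth of $\bar w$ and (\ref{wmax}) to get
\[\int_I|\mathcal D_k|\lesssim\lambda_{j-1}|Q_j|\frac{\bar w(\bar t\,)^2}{\Theta}\leq\Lambda_j^{2\beta-2-d+o(1)}A_{j-1}.\]
Since $2\beta<2+d$ and $\beta'<\beta$, in this case $a_k$ changes by at most $\Lambda_j^{-c}A_{j-1}$. Hence (B1) and (B2) are strict, and
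\begin{equation}\label{old}
|a_k(\bar t\,)|\leq(5-2^{i-j})A_i,\qquad k\in S_i,\quad i<j.
\end{equation}

\medskip
\noindent{\it Step 4: the chain of stage $j+1$.}
Write $y^g=y_{j+1}^g$, $X=X_{j+1}$, $m=m_{j+1}$, and
\[Y(t)=\sup_{[t_j,t]}\ \max_{g\in\G_{j+1}}\|y^g\|_1.\]
By (\ref{red}), (\ref{start}) and (\ref{len}),
\begin{equation}\label{aux}
|a_k(t)|\leq\kappa+\epsilon\sup_{[t_j,t]}M_{j+1},\qquad k\in F_{j+1}\cup Z_{j+1}.
\end{equation}
Together with (\ref{far}), this gives
\begin{equation}\label{MY}
M_{j+1}\leq2\kappa+Y.
\end{equation}
By Lemma \ref{le-triad}, the vector $\zeta=(a_k)_{k\in Z_{j+1}}$ satisfies
\begin{equation}\label{chain}
\ddt\zeta=\mathcal W\zeta+\kappa a_{K_j}a_{K_{j-1}}\mathbf 1_{\{z_{j+1}\}}+\mathcal E.
\end{equation}
The matrix $\mathcal W$ contains the dissipation and the triads of type (c) that join two points of $Z_{j+1}$, with $a_h$ replaced by $\tilde a_h$. Its norm on $\ell^1$ is at most $\lambda^{\beta-c}$. The error $\mathcal E$ contains the effect of this replacement, the triads of type (e), and the action of $B_{j+1}'$ on the layer $Z_{j+1}^{m-1}$. Thus
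\[\|\mathcal E\|_1\leq\lambda^{1+o(1)}\big(\eta_jM_{j+1}+M_{j+1}^2+Y\big)\leq\lambda^{1+o(1)}(\kappa\eta_j+Y).\]
Let $\tilde\zeta$ solve (\ref{chain}) with $\mathcal E=0$ and $\tilde\zeta(t_j)=0$. By (\ref{start}), (\ref{len}) and Gr\"onwall's inequality,
\begin{equation}\label{zz}
\|\zeta-\tilde\zeta\|_1\leq\lambda^{o(1)}(\kappa\eta_j+Y).
\end{equation}

Let $\phi_i=\Gamma_{j+1,i}a_{K_{j-1}}$ if the $i$-th step is long, and $\phi_i=\Gamma_{j+1,i}\tilde a_h$ if it is $\pm h$. The two signs of a short step give the same function because $a_{-h}=a_h$. The $\phi_i$ are nonnegative, and $\int_I\phi_i\leq\lambda^{-1}$ since $\beta>2$. Define nondecreasing functions by
\[\rho_0(t)=\kappa\int_{t_j}^ta_{K_j}a_{K_{j-1}},\qquad\rho_i(t)=\int_{t_j}^t\phi_i\rho_{i-1},\quad1\leq i\leq m.\]
We claim that
\begin{equation}\label{paths}
|\tilde\zeta_k-\pi(k)\rho_i|\leq4(i+1)\epsilon\,\pi(k)\rho_i,\qquad k\in Z_{j+1}^i,\quad i<m.
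\end{equation}
It suffices to check that the Picard map of the linear equation for $\tilde\zeta$ preserves these inequalities. Note that $4m\epsilon\leq1$. The number $\pi(k)$ is the sum of $\pi$ over the predecessors of $k$. By Lemma \ref{le-pol}, the terms coming from the previous layer therefore integrate to $\pi(k)\rho_i$, with relative error at most $4i\epsilon+2\epsilon$. For $i=0$ the source integrates to $\rho_0$ exactly. If $k'$ is a successor of $k$, then $\pi(k')\leq r_{j+1}\pi(k)$ and $\rho_{i+1}\leq\lambda^{-1}\rho_i$, so $\pi(k')\rho_{i+1}\leq\pi(k)\rho_i$. Hence the dissipation and the terms coming from the next layer integrate to at most $2\epsilon\pi(k)\rho_i$ in absolute value. This proves (\ref{paths}).

Put $\psi=\pi(K_{j+1}')\phi_m\rho_{m-1}$. Since $1\leq\pi(K_{j+1}')\leq2^m$ and $\rho_m\leq\lambda^{-m}\kappa$, we have
\begin{equation}\label{psi}
\rho_m(t)\leq\int_{t_j}^t\psi\leq\kappa.
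\end{equation}

\medskip
\noindent{\it Step 5: the clusters of stage $j+1$.}
Let $\mathbf e$ be the unit vector that corresponds to the entry $a_{K_{j+1}'+g}$ of $y^g$. Then
\begin{equation}\label{yg}
\ddt y^g=L_{j+1}y^g+\psi\mathbf e+\mathcal E^g,\qquad\|\mathcal E^g\|_1\leq Cj^{-3}\psi+\lambda^{\beta-c}\big(Y+\kappa\eta_j^{1/2}\big).
\end{equation}
Indeed, by (\ref{flat}), (\ref{zz}) and (\ref{paths}), the last step of the chain contributes $(1+O(j^{-3}))\psi\mathbf e$, up to an error $\lambda^{1+o(1)}(\kappa\eta_j+Y)$. The dissipation and the errors in the coefficients of type (a) contribute at most $\lambda^{\beta-c}Y$, as in the proof of Lemma \ref{le-red}. All the remaining triads contribute at most $\lambda^C(M_{j+1}^2+M_{j+2})\leq\lambda^C\eta_j(\kappa+Y)$, by (B5), (\ref{far}) and (\ref{MY}).

By (\ref{ratio}), the entries of $T_{j+1}$ equal $(1+o(1))\sigma/|X|$. So Lemma \ref{le-prop} applies to the propagator $U$ of $L_{j+1}$. We compare all the $y^g$ with the single nonnegative vector $y$ defined by
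\[\ddt y=L_{j+1}y+\psi\mathbf e,\qquad y(t_j)=\kappa\eta_j^{1/2}\mathbf e.\]
Let $P=\|y\|_1$ and $P_0=\|U(t,t_j)y(t_j)\|_1\leq P$. Then
\begin{equation}\label{P}
\ddt P=(1+o(1))\sigma P+\psi,\qquad\ddt P_0=(1+o(1))\sigma P_0.
\end{equation}
We claim that, on $I$,
\begin{equation}\label{l1}
\|y^g-y\|_1\leq4P_0+Cj^{-3}P,\qquad Y\leq6P.
\end{equation}
By (\ref{start}), $Y(t_j)\leq P(t_j)$. As long as $Y\leq6P$, Duhamel's formula and Lemma \ref{le-prop} bound $\|y^g(t)-y(t)\|_1$ by
\[4P_0(t)+Cj^{-3}\int_{t_j}^t\|U(t,t')\mathbf e\|_1\psi(t')\,dt'+C\lambda^{\beta-c}\int_{t_j}^t\|U(t,t')y(t')\|_1\,dt'.\]
By positivity, the first integral and the integrand of the second are both at most $P(t)$. This gives the first inequality in (\ref{l1}). Since $P$ is nondecreasing, it implies $Y\leq(5+o(1))P$, and the claim follows by continuity.

\medskip
\noindent{\it Step 6: the exit time.}
Let $\Sigma(t)=\int_{t_j}^t\sigma$. By (\ref{w}), $\Sigma(t)=(1+o(1))(\sigma(t)-\sigma(t_j))/\Theta$, and $\sigma(t_j)/\Theta=o(1)$. From (\ref{MY}), (\ref{psi}), (\ref{P}) and (\ref{l1}) we get
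\[M_{j+1}\leq C\kappa\,e^{(1+o(1))\Sigma}.\]
By Steps 1--3, either (B4) or (B5) is an equality at $\bar t$. Since $\beta'<\beta$, in both cases
\begin{equation}\label{lower}
\Sigma(\bar t\,)\geq(1-o(1))\Lambda_{j+1}^\beta.
\end{equation}
Hence there is $t'\in I$ with $\sigma(t')=\Theta$. It satisfies $\Sigma(t')\leq2$ and $t'-t_j\geq2/\Theta$. On $[t'-2/\Theta,t']$ we have $\bar w\geq\lambda^{-C}$. By (\ref{ratio}), (\ref{low}) and (B2), the product $a_{K_j}a_{K_{j-1}}$ and all the $\phi_i$ are at least $\lambda^{-C}$ on $[t'-1/\Theta,t']$. Therefore
\[P(t')\geq\rho_m(t')\geq\kappa\frac{(\lambda^{-C}/\Theta)^{m+1}}{(m+1)!}\geq\kappa\exp\big(-\Lambda_j^{2+o(1)}\big)\geq\kappa\eta_j^{1/4},\]
where we used $\beta'>2$. On the other hand, $P_0(t')\leq C\kappa\eta_j^{1/2}$. Lemma \ref{le-prop} and (\ref{P}) now give
\begin{equation}\label{PP}
P_0(\bar t\,)\leq C\eta_j^{1/4}P(\bar t\,),\qquad P(\bar t\,)\geq\kappa\eta_j^{1/4}e^{(1+o(1))\Sigma(\bar t\,)}.
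\end{equation}
By (\ref{l1}), the first inequality in (\ref{PP}), and (B5),
\begin{equation}\label{Pup}
P(\bar t\,)\leq2\|y^g(\bar t\,)\|_1\leq4|X|\eta_{j+1}\leq1.
\end{equation}
Combining (\ref{lower})--(\ref{Pup}), we obtain
\begin{equation}\label{exit}
\Sigma(\bar t\,)=(1+o(1))\Lambda_{j+1}^\beta,\qquad\sigma(\bar t\,)=(1+o(1))\Lambda_{j+1}^\beta\Theta.
\end{equation}
Thus (B4) is strict at $\bar t$, and so $M_{j+1}(\bar t\,)=\eta_{j+1}$.

\medskip
\noindent{\it Step 7: the state at $t_{j+1}=\bar t$.}
By (\ref{ratio}), $A_j=(1+o(1))\bar w(\bar t\,)$. So (P1) at stage $j+1$ follows from (\ref{len}) and (\ref{exit}). Property (P2) follows from (\ref{start}) and (B5). Property (P3) follows from (\ref{old}) and $M_j\leq3\bar w$, and (P4) follows from (\ref{ratio}). It remains to prove (P5).

By (\ref{red}), (B5) and (\ref{far}), $\ddt y^g=L_{j+1}y^g+O(\lambda^{\beta-c}\eta_{j+1})$ entrywise. By (\ref{P}), $\int_I\sigma P\leq2P(\bar t\,)$ and $\int_I\sigma P_0\leq2P_0(\bar t\,)$. Using (\ref{l1}), (\ref{PP}) and (\ref{Pup}), we find
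\begin{equation}\label{sup}
\|y^g(\bar t\,)-y(\bar t\,)\|_\infty\leq\frac2{|X|}\int_I\sigma\|y^g-y\|_1+\epsilon\eta_{j+1}+2\kappa\leq Cj^{-3}\eta_{j+1}.
\end{equation}
Write $y=(w^+-w^-,\,w^++w^-)$. Then $w^+\geq0$ and
\[\ddt w^\pm=\pm T_{j+1}w^\pm+\tfrac12\psi\mathbf 1_{\{0\}}.\]
The matrix $T_{j+1}$ is the sum of $\frac{\sigma}{|X|}\mathbf 1\otimes\mathbf 1$, which is nonnegative definite, and a matrix of norm $o(1)\sigma$ on $\ell^2$. By (\ref{psi}) and (\ref{exit}),
\[\|w^-(\bar t\,)\|_2\leq\kappa e^{o(1)\Sigma(\bar t\,)}\leq\kappa^{1/2}\leq\epsilon\eta_{j+1}.\]
Hence (\ref{sup}) remains true with $(w^+,w^+)$ in place of $y$. By (\ref{ratio}) and (\ref{psi}),
\[\max w^+\leq R_je^{8/j^2}\min w^++\kappa.\]
Finally, (\ref{far}) and (\ref{aux}) show that the supremum $M_{j+1}(\bar t\,)=\eta_{j+1}$ is attained on $B_{j+1}\cup B_{j+1}'$. Therefore all entries of $w^+(\bar t\,)$ equal $(1+o(1))\eta_{j+1}$, and their ratios are at most $R_{j+1}$. Since $Cj^{-3}\leq\frac12(j+1)^{-2}$ for large $J$, property (P5) holds at stage $j+1$ with $w=w^+(\bar t\,)$.
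\cbdu

\end{document}
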